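\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\def\Spec{{\rm Spec}}
\def\Ext{{\rm Ext}}
\def\Ann{{\rm Ann}}
\def\Sch{{\rm Sch}}
\def\cd{{\rm cd}}
\def\red{{\rm red}}
\def\colim{\mathop{\rm colim}\nolimits}
\def\bbZ{{\mathbb Z}}
\def\bbP{{\mathbb P}}
\def\calI{{\mathcal I}}
\def\calJ{{\mathcal J}}
\def\calN{{\mathcal N}}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}
\def\calW{{\mathcal W}}
\def\calX{{\mathcal X}}
\def\calY{{\mathcal Y}}
\def\calZ{{\mathcal Z}}
\def\gtm{{\mathfrak m}}
\def\gtn{{\mathfrak n}}
\def\veps{\varepsilon}
\def\wh{\widehat}
\def\one{{\bf 1}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title{The dimension of the procdh topos}
\author{Claude}
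\date{Autonomous unpublished manuscript}
\keywords{Procdh topology, cohomological dimension, homotopy dimension.}

\begin{abstract}
We prove that the procdh topos of a noetherian scheme of dimension $d\ge 2$ has cohomological and homotopy dimension exactly $2d$, so the bound of Kelly and Saito is optimal. Without noetherian assumptions, both dimensions can be infinite for a scheme of valuative dimension one.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{KS}, S. Kelly and S. Saito introduced the {\em procdh topology} on finitely presented schemes over a base $S$. It is generated by Nisnevich coverings and by the families $\{Y\to X\}\cup\{Z_n\to X\}_{n\ge1}$, where $Y\to X$ is proper and is an isomorphism outside of a closed subscheme $Z$, and $Z_n$ are the infinitesimal neighborhoods of $Z$. They proved that if $S$ is quasi-compact and quasi-separated, has valuative dimension $d$ and has noetherian underlying space, then the resulting $\infty$-topos has homotopy dimension at most $2d$. Here we show that neither the constant $2d$ nor the assumption on the underlying space can be dispensed with.

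\subsection{Motivation}
Algebraic $K$-theory of noetherian schemes does not satisfy descent for abstract blow ups, but it does so once all thickenings of the center are taken into account \cite{KST}. The procdh topology turns this property into a sheaf condition, and it is shown in \cite{KS} that $K$-theory is the procdh sheafification of connective $K$-theory. Finiteness of the homotopy dimension underlies such results, since it allows one to check equivalences of sheaves on stalks.

For the cdh topology the dimension is at most $d$. This is due to Suslin and Voevodsky \cite{SV} for cohomology of noetherian schemes, and to Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK} for the homotopy dimension of arbitrary quasi-compact and quasi-separated schemes. In the procdh case, each step of the induction on dimension involves a limit over thickenings, and the corresponding $\lim^1$ accounts for the factor $2$. It is not clear a priori that these $d$ contributions accumulate: a countable cofiltered limit has no $\lim^2$, so one might expect the true bound to be $d+1$.

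Kelly and Saito showed in \cite[Example~7.25]{KS} that the union $C$ of two lines meeting at a point has homotopy dimension $2$. They left the case of higher dimension open, and recorded in \cite[\S7.5]{KS} Gabber's proposal to try the surface $C\times C$.

\subsection{Main results}

\subsubsection{Noetherian schemes}
We prove in Theorem~\ref{mainth} that {\em every} noetherian scheme $S$ of finite dimension $d\ge2$ carries an abelian procdh sheaf $F$ with $H^{2d}(S,F)\neq0$. Thus, its cohomological dimension and its homotopy dimension are both equal to $2d$. In particular, they are equal to $4$ for Gabber's surface, and also for the affine plane and for $\Spec(k[[x,y]])$. The sheaf $F$ is a direct sum of subsheaves of the constant sheaf $\bbZ$.

Singularities matter only in dimension one: by Theorem~\ref{curveth}, a one-dimensional noetherian scheme has cohomological dimension $2$ if and only if one of its one-dimensional local rings is not regular.

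\subsubsection{Non-noetherian schemes}
In Theorem~\ref{infth} we construct an affine scheme of valuative dimension one whose procdh cohomological dimension is infinite. So, the bound of \cite{EHIK} has no procdh analogue, with any function of $d$ in place of $d$.

\subsubsection{The method}
The class in $H^{2d}(S,F)$ is obtained by applying $d$ times a pair of operations: forming a $\lim^1$ class from a sequence of classes on the thickenings of a divisor, and taking a Mayer--Vietoris boundary. To keep the $\lim^1$ terms from merging, the class on the $n$-th thickening is concentrated along a smaller subvariety {\em that moves with $n$}. We therefore work with an infinitely branching tree of flags. Non-vanishing is detected by an iterated residue along this tree, with values in a group built from $\bbZ$ by applying $d$ times the operation $\Gamma\mapsto\prod_n\Gamma/\bigoplus_n\Gamma$.

\begin{rem}
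(i) Pushing a $\lim^1$ class through the boundary map of a blow up is the idea of \cite[Example~7.25]{KS}. We also use the upper bound of loc.cit. in the construction of the residues. The iteration along flags is analogous to that of Parshin's residues.

(ii) The residues are defined by restricting classes to rings glued from a valuation ring and an Artin local ring. Their spectra are pushouts in the sense of Ferrand \cite{Fer}, of the kind called compositions in \cite{TT}. That such rings are local for the procdh topology was discovered in \cite{KS}; we include the short proof of the case we need.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{prelimsec} recalls the procdh topology, its exact sequences and its local rings. In Section~\ref{classsec} we define the sheaf $F$ and the class, and in Section~\ref{ressec} we construct the residues. The theorems on noetherian schemes are deduced in Section~\ref{noethsec}. The non-noetherian example occupies Section~\ref{nonnoethsec}, which depends only on Section~\ref{prelimsec}.

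\section{Preliminaries}\label{prelimsec}

\subsection{The procdh topology}

\subsubsection{The site}
Let $S$ be a quasi-compact and quasi-separated scheme, and let $\Sch_S$ be the category of $S$-schemes of finite presentation. An {\em abstract blow up} of $X\in\Sch_S$ consists of a proper morphism $Y\to X$ in $\Sch_S$ and a quasi-coherent ideal $\calI\subseteq\calO_X$ of finite type, such that $Y\to X$ is an isomorphism over $X\setminus V(\calI)$. The {\em procdh topology} on $\Sch_S$ is generated by Nisnevich coverings and the families $\{Y\to X\}\cup\{V(\calI^n)\to X\}_{n\ge1}$ associated with abstract blow ups.

All sheaves below are procdh sheaves, and we identify an object of $\Sch_S$ with the sheafification of the presheaf it represents. This identification respects finite limits, so subschemes of $X$ become subsheaves of $X$. The {\em completion} of $X$ along $\calI$ is the subsheaf $\wh X=\bigcup_nV(\calI^n)$ of $X$. The words ``almost all'' mean ``all but finitely many''.

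\subsubsection{Cohomological dimension}
For a sheaf of sets $\calX$ and an abelian sheaf $F$ set $H^i(\calX,F)=\Ext^i(\bbZ(\calX),F)$, where $\bbZ(\calX)$ is the free abelian sheaf on $\calX$. If $\calX=X$ is a scheme, this is the cohomology of the procdh site of $X$. By $\cd(S)$ we denote the supremum of the numbers $i$ such that $H^i(S,F)\neq0$ for some $F$. By the homotopy dimension of $S$ we mean that of the $\infty$-topos of procdh sheaves on $\Sch_S$. It is at least $\cd(S)$ by \cite[Corollary~7.2.2.30]{HTT}. Since the valuative dimension of a noetherian scheme is its Krull dimension, \cite[Theorem~7.10]{KS} gives the following.

\begin{theor}[Kelly--Saito]\label{KSth}
A noetherian scheme $X$ of dimension $e$ has homotopy dimension at most $2e$. In particular, $H^i(X,F)=0$ for any abelian sheaf $F$ and any $i>2e$.
\end{theor}

\subsection{Exact sequences}

\subsubsection{Pushouts}\label{MVsec}
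Let $\calP=\calY\coprod_\calW\calZ$ be a pushout of sheaves of sets, where $\calW\to\calY$ is a monomorphism. Then $0\to\bbZ(\calW)\to\bbZ(\calY)\oplus\bbZ(\calZ)\to\bbZ(\calP)\to0$ is exact, and we obtain the Mayer--Vietoris sequence
\begin{multline*}
H^{i-1}(\calY,F)\oplus H^{i-1}(\calZ,F)\to H^{i-1}(\calW,F)\\
\stackrel\delta\to H^i(\calP,F)\to H^i(\calY,F)\oplus H^i(\calZ,F).
\end{multline*}
It is functorial in the diagram $\calY\leftarrow\calW\to\calZ$. This applies to a union of two subsheaves, and, by a standard argument from the cdh theory \cite{SV}, to abstract blow ups.

\begin{lem}\label{blowuplem}
Let $(Y\to X,\calI)$ be an abstract blow up, and let $\wh X$ and $\wh Y$ be the completions along $\calI$ and $\calI\calO_Y$. Then $X=Y\coprod_{\wh Y}\wh X$.
\end{lem}
\begin{proof}
The map from the pushout to $X$ is an epimorphism by the definition of the topology. Since $\wh X\to X$ is a monomorphism and $\wh Y=Y\times_X\wh X$, it remains to show that the two projections of $Y\times_XY$ to $Y$ become equal in the pushout. The diagonal $Y\to Y\times_XY$ and the pullback of $\calI$ form an abstract blow up. Hence $Y\times_XY$ is covered by the diagonal and by $\wh Y\times_{\wh X}\wh Y$, and on both the claim is clear.
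\end{proof}

\subsubsection{Increasing unions}\label{milnorsec}
If $\calX$ is the union of subsheaves $\calX_1\subseteq\calX_2\subseteq\dots$, then the resolution $0\to\bigoplus_m\bbZ(\calX_m)\to\bigoplus_m\bbZ(\calX_m)\to\bbZ(\calX)\to0$ yields the Milnor sequence
$$
0\to{\lim_m}^1H^{i-1}(\calX_m,F)\to H^i(\calX,F)\to\lim_mH^i(\calX_m,F)\to0,
$$
which is functorial in the system $(\calX_m)$. Given classes $\alpha_m\in H^{i-1}(\calX_m,F)$, we denote by $\lambda((\alpha_m)_m)\in H^i(\calX,F)$ the image of their class in $\lim^1$. Thus, the kernel of $\lambda$ consists of the sequences $(\beta_m-\beta_{m+1}|_{\calX_m})_m$.

Assume that $\calX_m$ are noetherian schemes of dimension $e-1$. Then it follows from Theorem~\ref{KSth} that $H^{2e}(\calX,F)=0$ and that any element of $H^{2e-1}(\calX,F)$ is of the form $\lambda((\alpha_m)_m)$.

\subsubsection{The groups $\Gamma_e$}\label{gammasec}
Set $\Gamma_0=\bbZ$ and $\Gamma_{e+1}=\prod_{n\ge1}\Gamma_e\big/\bigoplus_{n\ge1}\Gamma_e$. Let $\one_0=1$ and let $\one_{e+1}\in\Gamma_{e+1}$ be the class of the constant sequence $(\one_e,\one_e,\dots)$. Each $\one_e$ is non-zero. The exact sequence of towers $0\to\bigoplus_{n\ge m}\Gamma_e\to\bigoplus_{n\ge1}\Gamma_e\to\bigoplus_{n<m}\Gamma_e\to0$ shows that
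\begin{equation}\label{towereq}
\lim_m\bigoplus_{n\ge m}\Gamma_e=0,\qquad{\lim_m}^1\bigoplus_{n\ge m}\Gamma_e=\Gamma_{e+1},
\end{equation}
where the class of $(\alpha_m)_m$ in $\lim^1$ corresponds to the class of $\sum_m\alpha_m\in\prod_n\Gamma_e$.

\subsection{Local rings}

\subsubsection{Compositions}\label{compsec}
We say that a ring $R$ is a {\em composition} if its nilradical $\gtn$ is nilpotent, $O=R/\gtn$ is a discrete valuation ring, and a lifting $\pi\in R$ of a uniformizer acts bijectively on $\gtn$. In this case $R[1/\pi]$ has a single prime ideal, its residue field is the fraction field $K$ of $O$, and $R=O\times_KR[1/\pi]$.

Conversely, let $A$ be an Artin local ring whose residue field $K$ is the fraction field of a discrete valuation ring $O$. Then $R_0=O\times_KA$ is a composition and $R_0[1/\pi]=A$. The henselization $R$ of $R_0$ is flat over $R_0$, hence $\pi$ acts bijectively on $\gtm_AR=\gtm_A\otimes_{R_0}R$, and $R/\gtm_AR$ is the henselization of $O$. So, $R$ is a henselian composition, and $R[1/\pi]$ is faithfully flat over $A$.

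\subsubsection{Neighborhoods}
Let $R$ be a local ring and $\Spec(R)\to X$ a morphism to an object of $\Sch_S$. A {\em neighborhood of $R$ over $X$} is a factorization $\Spec(R)\to U\to X$ with an affine $U\in\Sch_S$. Neighborhoods form a cofiltered category, and the {\em stalk} of a presheaf $F$ at $R$ is $F_R=\colim_UF(U)$.

\begin{lem}\label{pointlem}
Assume that $R$ is either an Artin local ring or a henselian composition. Then,

(i) The stalk at $R$ commutes with sheafification. In particular, it defines a functor on sheaves that preserves colimits and finite limits.

(ii) Any class in $H^i(X,F)$ with $i>0$ vanishes on a neighborhood of $R$ over $X$.
\end{lem}
\begin{proof}
Both claims follow once we show that any morphism $\Spec(R)\to X'$ with $X'\in\Sch_S$ lifts to a member of any given covering of $X'$. It suffices to consider the generating coverings. For Nisnevich coverings we use that $R$ is henselian.

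Let $(Y\to X',\calI)$ be an abstract blow up. If the generic point of $\Spec(R)$ is mapped to $V(\calI)$, then $\calI R$ is nilpotent and the morphism factors through some $V(\calI^n)$. Assume this is not so. If $R$ is Artin, then it lifts to $Y$ and we are done. If $R$ is a composition, then $\Spec(R[1/\pi])$ lifts to $Y$, and the restriction of the lifting to $\Spec(K)$ extends to $\Spec(O)$ by the valuative criterion of properness. By \cite[Th\'eor\`eme~5.1]{Fer}, $\Spec(R)$ is the pushout of $\Spec(O)$ and $\Spec(R[1/\pi])$ along $\Spec(K)$ in the category of schemes, so the two liftings glue.
\end{proof}

In particular, if $W\in\Sch_S$ is the spectrum of an Artin local ring, then $F\mapsto F(W)$ commutes with sheafification, images and direct sums.

\section{A class of degree $2d$}\label{classsec}
In this section and the next one, $S$ is a noetherian scheme and $s\in S$ is a closed point such that $d=\dim\calO_{S,s}\ge2$. Set $k=k(s)$.

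\subsection{The blow up}\label{blowsec}
Choose an affine open neighborhood $\Spec(\Lambda)$ of $s$ and elements $y_0,\dots,y_{d-1}\in\Lambda$ whose only common zero is $s$. They generate an ideal $\calJ\subset\calO_S$, equal to $\calO_S$ away from $s$. Let $Y\to S$ be the blow up along $\calJ$, and let $\wh S$ and $\wh Y$ be the completions along $\calJ$ and $\calJ\calO_Y$.

The preimage $Y_\Lambda\subseteq Y$ of $\Spec(\Lambda)$ is a closed subscheme of $\bbP^{d-1}_\Lambda$, on which the homogeneous coordinates $x_0,\dots,x_{d-1}$ satisfy $x_iy_0=x_0y_i$. Set $y=y_0$ and $z_i=x_i/x_0$, and let $B\subseteq Y_\Lambda$ be the chart $x_0\neq0$. Its ring is the subring $\Lambda[z_1,\dots,z_{d-1}]$ of $\Lambda[1/y]$, and $\calJ\calO_B=y\calO_B$. A system of parameters is analytically independent \cite[Theorem~14.5]{Mat}, hence the fiber of $B$ over $s$ is the affine space $\Spec(k[z_1,\dots,z_{d-1}])$.

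\subsection{A tree of subsheaves}

\subsubsection{Words}
A {\em word} is a sequence $\nu=(n_1,\dots,n_j)$ of positive integers, whose length $|\nu|=j$ satisfies $0\le j\le d$. We write $\nu n$ for the word $(n_1,\dots,n_j,n)$, and words of length $d$ are called {\em leaves}.

Fix monic polynomials $p_1,p_2,\ldots\in\Lambda[z]$ whose images in $k[z]$ are distinct and irreducible. With a word $\nu$ we associate the functions
$$
t_0=y,\qquad t_i=p_{n_i}(z_i)\quad\text{for }1\le i\le\min(j,d-1)
$$
on $B$. They do not change when the word is extended, so we omit $\nu$ from the notation. The ideal $(t_i)$ extends to a locally principal ideal $\calI_i$ on $Y_\Lambda$: take $\calI_0=\calJ\calO_{Y_\Lambda}$, and for $i\ge1$ take the ideal defined by the homogenization of $p_{n_i}(x_i/x_0)$.

\subsubsection{The subsheaves}\label{subsheafsec}
For $j\ge1$ let $X_\nu\subseteq Y_\Lambda$ be the sheafification of the presheaf of those morphisms $T\to Y_\Lambda$ that satisfy
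\begin{equation}\label{condeq}
\calI_{i-1}^{n_i}\calO_T=0\ \text{ for }1\le i\le j,\qquad\calI_{i-1}\calO_T\subseteq\calI_i\calO_T\ \text{ for }1\le i\le j-1.
\end{equation}
Note that $\wh Y=\bigcup_nX_{(n)}$. If $1\le j<d$, we define two subsheaves of $X_\nu$ by imposing one more condition: $D_\nu$ is defined by $\calI_{j-1}\calO_T\subseteq\calI_j\calO_T$, and $N_\nu$ is defined by the nilpotence of $\calI_j\calO_T$.

\begin{lem}\label{coverlem}
If $1\le|\nu|<d$, then $X_\nu=D_\nu\cup N_\nu$, and $D_\nu\cap N_\nu$ is the increasing union of the subsheaves $X_{\nu n}$.
\end{lem}
\begin{proof}
The second claim follows from the definitions. For the first one, let $T\to Y_\Lambda$ satisfy \eqref{condeq}. Working Zariski locally, we can assume that $T=\Spec(C)$, $\calI_{j-1}C=(a)$ and $\calI_jC=(b)$. Since $a^{n_j}=0$, the finite morphism
$$
T'=\Spec\big(C[w]/(bw-a,w^{n_j})\big)\to T
$$
is an isomorphism outside of $V(b)$. Hence $T$ is covered by $T'$, which is mapped to $D_\nu$, and by the schemes $V(b^m)$, which are mapped to $N_\nu$.
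\end{proof}

\subsection{The sheaf and the class}

\subsubsection{The sheaf}
For a leaf $\mu$ let $F_\mu\subseteq\bbZ$ be the image of $\bbZ(X_\mu)\to\bbZ(S)=\bbZ$. For any word $\nu$ let $F_\nu$ be the direct sum of the sheaves $F_\mu$ over all leaves $\mu$ that begin with $\nu$, and set $F=F_\emptyset$. Thus, $F_\nu=\bigoplus_nF_{\nu n}$ whenever $|\nu|<d$.

\subsubsection{The class}\label{classdefsec}
By descending induction on the length we define classes
$$
\gamma_\nu\in H^{2e}(X_\nu,F_\nu),\qquad e=d-|\nu|,
$$
for all non-empty words. For a leaf $\mu$ let $\gamma_\mu\in F_\mu(X_\mu)$ be the section $1$. If $1\le|\nu|<d$, then we view $\gamma_{\nu n}$ as a class with coefficients in $F_\nu$, and use Lemma~\ref{coverlem} to set
$$
\theta_\nu=\lambda((\gamma_{\nu n})_n)\in H^{2e-1}(D_\nu\cap N_\nu,F_\nu),\qquad\gamma_\nu=\delta(\theta_\nu).
$$
Finally, using the pushout $S=Y\coprod_{\wh Y}\wh S$ of Lemma~\ref{blowuplem}, we set
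$$
\theta_\emptyset=\lambda((\gamma_{(n)})_n)\in H^{2d-1}(\wh Y,F),\qquad\gamma=\delta(\theta_\emptyset)\in H^{2d}(S,F).
$$

\section{Residues}\label{ressec}
Our goal now is to construct a homomorphism that detects $\theta_\emptyset$ on arbitrarily small neighborhoods of a divisorial valuation.

\subsection{A tree of valuations}\label{valsec}
For each word $\nu$ of length $j<d$ we will fix a discrete valuation ring $O_\nu$ over $B$, with residue field $k_\nu$, so that the following conditions hold:

(a) $t_j$ is a non-zero element of the maximal ideal of $O_\nu$.

(b) $k_\nu$ lies over $s$ and is a finite extension of the purely transcendental field $k(z_{j+1},\dots,z_{d-1})$, and the elements $z_1,\dots,z_j\in k_\nu$ are algebraic over $k$.

(c) If $j\le d-2$, then the rings $O_{\nu n}$ are the local rings of pairwise distinct prime divisors on a normal $k$-variety $M_\nu$ over $B$ with function field $k_\nu$.

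The local ring of $B$ at the generic point of the fiber over $s$ is one-dimensional, since this fiber is the support of the Cartier divisor $V(y)$. Take its quotient by a minimal prime, normalize, and localize at a maximal ideal. By the Krull--Akizuki theorem \cite[Theorem~11.7]{Mat}, the result is a discrete valuation ring $O_\emptyset$ satisfying (a) and (b).

Assume that $O_\nu$ is chosen and $j\le d-2$. Let $M_\nu$ be the normalization of $\Spec(k[z_{j+1},\dots,z_{d-1}])$ in $k_\nu$. By (b), the morphism $\Spec(k_\nu)\to B$ extends to $M_\nu$. For each $n$ choose a prime divisor of $M_\nu$ lying over the hypersurface $p_n(z_{j+1})=0$, and let $O_{\nu n}$ be its local ring. These divisors are distinct, and the rings $O_{\nu n}$ satisfy (a) and (b).

\subsection{Rings excluding a word}

\subsubsection{The definition}\label{exclsec}
We say that a ring $C$ over $B$ {\em excludes} the word $\nu=(n_1,\dots,n_j)$ if at least one of the relations
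\begin{equation}\label{releq}
yt_{i-1}^{n_i}=0\ \text{ for }1\le i\le j,\qquad yt_{i-1}\in yt_iC\ \text{ for }1\le i\le\min(j,d-1)
\end{equation}
fails in $C$. In this case $C$ excludes every word beginning with $\nu$. The factor $y$ is inserted because a morphism to $S$ can have many liftings to $Y$, see Lemma~\ref{leaflem}. We will use three properties of this notion:

(E1) If $C\to C'$ is a homomorphism over $B$ and $C'$ excludes $\nu$, then so does $C$.

(E2) If $C\to C'$ is faithfully flat and $C$ excludes $\nu$, then so does $C'$.

(E3) If a noetherian local ring $(C,\gtm)$ excludes $\nu$, then so does $C/\gtm^m$ for $m\gg0$.

\noindent The first two are clear, and the third follows from Krull's intersection theorem.

\begin{lem}\label{leaflem}
Let $W=\Spec(C)$ be an Artin local $B$-scheme of finite type. If $C$ excludes a leaf $\mu$, then $F_\mu(W)=0$.
\end{lem}
\begin{proof}
Assume that $F_\mu(W)\neq0$. By Lemma~\ref{pointlem}(i), there is an $S$-morphism $g\colon W\to Y_\Lambda$ satisfying the conditions \eqref{condeq} for $\mu$. It need not coincide with the structure morphism $W\to B$. Write $g=(c_0:\dots:c_{d-1})$, where $c_i\in C$ generate the unit ideal. Then $y(c_i-c_0z_i)=0$ in $C$ for $i\ge1$.

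Note that $y\neq0$ in $C$, as otherwise all relations \eqref{releq} would hold. Hence $\Ann(y)$ is a proper ideal, and the congruences $c_i\equiv c_0z_i$ modulo $\Ann(y)$ imply that $c_0$ is a unit. So, $g$ factors through $B$, and $g^*(t_i)\equiv t_i$ modulo $\Ann(y)$ for all $i$. Multiplying the conditions \eqref{condeq} for $g$ by $y$ we obtain all relations \eqref{releq}, a contradiction.
\end{proof}

\subsection{Test objects}

\subsubsection{Germs}
Let $|\nu|=j<d$. A {\em $\nu$-germ} is an affine $B$-scheme $U$ of finite type with a point $u$ and a $B$-isomorphism $k(u)=k_\nu$, such that $yt_j^n\neq0$ in $\calO_{U,u}$ for all $n$. A morphism of $\nu$-germs is a $B$-morphism that respects the points and the isomorphisms.

We denote by $U_m$ the closed subscheme of $U$ defined by the $m$-th power of the prime ideal of $u$, and set $\wh U=\bigcup_mU_m$. Each $U_m$ is irreducible of dimension $d-j-1$, and its local ring at $u$ is $\calO_{U,u}/\gtm_u^m$.

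\subsubsection{Test schemes}\label{testsec}
Let $\mu=\nu n$ be a word of length $j\ge1$. A {\em $\mu$-scheme} is an irreducible affine $B$-scheme $T$ of finite type, with generic point $\xi$ and a $B$-isomorphism $k(\xi)=k_\nu$. If $j<d$ we require, in addition, that

(a) $y\neq0$ in $\calO_{T,\xi}$,

(b) $O_\mu$ is the local ring of $T_\red$ at a point, which we denote by $\eta$,

(c) $yt_{j-1}\notin yt_j\calO_{T,\eta}$.

\noindent A morphism of $\mu$-schemes is a $B$-morphism that respects the generic points and the isomorphisms. It automatically respects the points $\eta$.

If $j=d$ then $T$ is Artin local. If $j<d$ then $t_j$ is invertible at $\xi$, so (a) implies that $(T,\eta)$ is a $\mu$-germ. The local ring of this germ excludes $\mu$ by (c).

\begin{lem}\label{genericlem}
Let $|\nu|=j<d$, and let $T$ be an irreducible affine $B$-scheme of finite type with generic point $\xi$ and a $B$-isomorphism $k(\xi)=k_\nu$. If $yt_j\neq0$ in $\calO_{T,\xi}$, then $T$ is a $\nu n$-scheme for almost all $n$.
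\end{lem}
\begin{proof}
We can assume that $j\le d-2$. Condition (a) is clear. The $k$-varieties $T_\red$ and $M_\nu$ are birational, and a dense open subset of $M_\nu$ misses only finitely many prime divisors. Hence (b) holds for almost all $n$, and we are free to replace $T$ by a dense affine open subscheme.

Let $\calN$ be the nilradical of $\calO_T$, and consider the ideal $L=y\calO_T$ and its section $f=yt_j$. Let $i$ be maximal such that $f\in\calN^iL_\xi$. Shrinking $T$, we can assume that $f$ is a section of $\calN^iL$, that all quotients $\calN^lL/\calN^{l+1}L$ are free over $T_\red$, and that the image of $f$ in the $i$-th quotient is a member of a basis.

Suppose that (b) holds for $\nu n$ but (c) fails, so $f=t_{j+1}g$ with $g\in L_\eta$. The image of $t_{j+1}$ in the domain $O_{\nu n}$ is non-zero, hence $t_{j+1}$ acts injectively on $L_\eta/\calN^iL_\eta$, and we obtain that $g\in\calN^iL_\eta$. Then a member of a basis of a free $O_{\nu n}$-module is divisible by the non-unit $t_{j+1}$, which is absurd.
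\end{proof}

\subsection{Construction of the residues}

\begin{prop}\label{resprop}
There exist homomorphisms
\begin{align*}
r_\mu&\colon H^{2e}(T,F_\mu)\to\Gamma_e,&e&=d-|\mu|,\\
\rho_\nu&\colon H^{2e-1}(\wh U,F_\nu)\to\Gamma_e,&e&=d-|\nu|,
\end{align*}
defined for all $\mu$-schemes $T$ and all $\nu$-germs $U$, with the following properties:

(i) They are compatible with pullbacks along morphisms of $\mu$-schemes and of $\nu$-germs, respectively.

(ii) If $\calO_{T,\xi}$ excludes $\mu$ then $r_\mu=0$. If $\calO_{U,u}$ excludes $\nu$ then $\rho_\nu=0$.

(iii) If $T\to B$ satisfies the conditions defining $X_\mu$, then $r_\mu(\gamma_\mu|_T)=\one_e$. If either $\nu$ is empty or $U\to B$ satisfies the conditions defining $D_\nu$, then $\rho_\nu(\theta_\nu|_{\wh U})=\one_e$.
\end{prop}

The last restriction makes sense: $t_j$ vanishes at $u$ for $j=|\nu|$, so $U_m\to B$ satisfies the conditions defining $X_{\nu m}$.

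\begin{proof}
We use descending induction on the length. If $\mu$ is a leaf, then $T$ is Artin local and we let $r_\mu$ be the inclusion $F_\mu(T)\subseteq\bbZ$. Properties (i) and (iii) are clear, and (ii) is Lemma~\ref{leaflem}. It remains to perform the following two steps.

\smallskip
Step 1. {\it Let $|\nu|=j<d$ and $e=d-j$. If all $r_{\nu n}$ are constructed, then so is $\rho_\nu$.}

Let $U$ be a $\nu$-germ. Choose $m_0$ such that $yt_j\neq0$ in $\calO_{U,u}/\gtm_u^{m_0}$. By Lemma~\ref{genericlem}, the set $\Sigma$ of the numbers $n$ for which $U_{m_0}$ is a $\nu n$-scheme is cofinite. For $n\in\Sigma$, all $U_m$ with $m\ge m_0$ are $\nu n$-schemes too, since they are thickenings of $U_{m_0}$. So, for such $n$ and $m$ we obtain homomorphisms
$$
r_n\colon H^{2e-2}(U_m,F_\nu)\to H^{2e-2}(U_m,F_{\nu n})\stackrel{r_{\nu n}}\longrightarrow\Gamma_{e-1},
$$
where the first map is induced by the projection $F_\nu\to F_{\nu n}$. They are compatible with the restrictions from $U_{m+1}$ to $U_m$. We claim that they satisfy two finiteness conditions.

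(A) {\it For fixed $m\ge m_0$ and $\alpha\in H^{2e-2}(U_m,F_\nu)$, we have $r_n(\alpha)=0$ for almost all $n$.} If $e=1$, then $U_m$ is Artin local and $F_\nu(U_m)=\bigoplus_nF_{\nu n}(U_m)$. If $e>1$, then $\alpha$ has positive degree. Applying Lemma~\ref{pointlem}(ii) to the Artin ring $\calO_{U_m,u}$, we see that $\alpha$ vanishes on a dense affine open subscheme of $U_m$. The latter is a $\nu n$-scheme for almost all $n$ by Lemma~\ref{genericlem}, and we use (i).

(B) {\it For fixed $n\in\Sigma$, the map $r_n$ vanishes on $H^{2e-2}(U_m,F_\nu)$ for $m\gg0$.} Indeed, $\calO_{U,u}$ excludes $\nu n$ because $yt_j^n\neq0$. By (E3), so does $\calO_{U_m,u}$ for $m\gg0$, and we use (ii).

By \S\ref{milnorsec}, any element of $H^{2e-1}(\wh U,F_\nu)$ is of the form $\lambda((\alpha_m)_m)$, and we define
$$
\rho_\nu\big(\lambda((\alpha_m)_m)\big)=\text{the class of }\Big(\sum_{m\ge m_0}r_n(\alpha_m)\Big)_{n\in\Sigma}\text{ in }\Gamma_e.
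$$
Each sum is finite by (B), and the class does not depend on $m_0$ by (A). If $\alpha_m=\beta_m-\beta_{m+1}|_{U_m}$, then by (B) the $n$-th sum equals $r_n(\beta_{m_0})$, which vanishes for almost all $n$ by (A). Thus, $\rho_\nu$ is a well-defined homomorphism.

A morphism of germs $U'\to U$ takes $U'_m$ to $U_m$. Computing both residues with the same $m_0$, we deduce (i) from property (i) of the maps $r_{\nu n}$. If $\calO_{U,u}$ excludes $\nu$, then by (E3) we can choose $m_0$ so that all rings $\calO_{U_m,u}$ with $m\ge m_0$ exclude $\nu$. Then all $r_n$ vanish, proving (ii). In the situation of (iii), we have $\theta_\nu|_{\wh U}=\lambda((\alpha_m)_m)$ for $\alpha_m=\gamma_{\nu m}|_{U_m}$. This class has coefficients in the summand $F_{\nu m}$, so $r_n(\alpha_m)=0$ for $n\neq m$, while $r_n(\alpha_n)=\one_{e-1}$ for all $n\in\Sigma$ with $n\ge m_0$. This proves (iii).

\smallskip
Step 2. {\it Let $1\le|\mu|=j<d$ and $e=d-j$. If $\rho_\mu$ is constructed, then so is $r_\mu$.}

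Let $T$ be a $\mu$-scheme. Set $A=\calO_{T,\xi}$, and let $R$ be the henselization of the composition $O_\mu\times_{k(\xi)}A$, see \S\ref{compsec}. By condition (b) of \S\ref{testsec}, there is a natural morphism $\Spec(R)\to T$ that takes the closed point to $\eta$.

Let $U$ be a neighborhood of $R$ over $T$ and let $u\in U$ be the image of the closed point. Since both $k(\eta)$ and the residue field of $R$ are equal to $k_\mu$, we have $k(u)=k_\mu$. Furthermore, $\calO_{U,u}$ maps to the faithfully flat $A$-algebra $R[1/\pi]$, in which $y\neq0$ and $t_j$ is invertible. Thus, $U$ is a $\mu$-germ and $(U,u)\to(T,\eta)$ is a morphism of $\mu$-germs. Let $\wh T$ be the completion of the germ $(T,\eta)$. We obtain a morphism of sheaves
$$
\calP_U=U\coprod_{\wh U}\wh T\to T.
$$

Now, let $\alpha\in H^{2e}(T,F_\mu)$. By Lemma~\ref{pointlem}(ii) we can choose $U$ so that $\alpha|_U=0$. The closure of $\eta$ has dimension $e-1$, hence $H^{2e}(\wh T,F_\mu)=0$ by \S\ref{milnorsec}. Therefore, $\alpha|_{\calP_U}=\delta(\theta)$ for some $\theta\in H^{2e-1}(\wh U,F_\mu)$, and we define
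$$
r_\mu(\alpha)=\rho_\mu(\theta).
$$

Let us check that this is independent of the choices. The class $\theta$ is unique up to the images of $H^{2e-1}(\wh T,F_\mu)$ and $H^{2e-1}(U,F_\mu)$. The first image is killed by $\rho_\mu$ in view of (i) and (ii), because $\calO_{T,\eta}$ excludes $\mu$. Any element of $H^{2e-1}(U,F_\mu)$ vanishes on a neighborhood $U'$ of $R$ over $U$, since $2e-1>0$. Applying (i) to $U'\to U$, we see that the second image is killed too. Independence of $U$ follows from (i), as neighborhoods form a cofiltered category. For the same reason $r_\mu$ is additive.

A morphism of $\mu$-schemes $T'\to T$ induces a local homomorphism $R\to R'$ of the corresponding henselian compositions. Then $U'=U\times_TT'$ is a neighborhood of $R'$ over $T'$, and the diagram defining $\calP_{U'}$ maps to the diagram defining $\calP_U$. So, $r_\mu(\alpha|_{T'})=\rho_\mu(\theta|_{\wh{U'}})=\rho_\mu(\theta)$, which is (i). If $A$ excludes $\mu$, then so does $R[1/\pi]$ by (E2), and hence so does $\calO_{U,u}$ by (E1). Then $\rho_\mu(\theta)=0$, which is (ii).

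In the situation of (iii), $t_{j-1}$ is nilpotent on $T$ and hence lies in the nilradical $\gtn=\gtm_AR$ of $R$. The element $t_j$ is a unit of $A$, so it acts bijectively on $\gtn$, and we obtain that $t_{j-1}\in t_jR$. Choose $U$ so that $\gamma_\mu|_U=0$ and $t_{j-1}\in t_j\calO(U)$. Then $U\to B$ satisfies the conditions defining $D_\mu$. In addition, $\wh T$ is mapped to $N_\mu$, because $t_j$ vanishes at $\eta$. Thus, the diagram $U\leftarrow\wh U\to\wh T$ maps to the diagram $D_\mu\leftarrow D_\mu\cap N_\mu\to N_\mu$. By functoriality of $\delta$ we get $\gamma_\mu|_{\calP_U}=\delta(\theta_\mu|_{\wh U})$, and hence $r_\mu(\gamma_\mu|_T)=\rho_\mu(\theta_\mu|_{\wh U})=\one_e$.
\end{proof}

\section{Noetherian schemes}\label{noethsec}

\subsection{Dimension at least two}

\begin{theor}\label{mainth}
Let $S$ be a noetherian scheme of finite dimension $d\ge2$. Then,

(i) There exists a direct sum $F$ of subsheaves of the constant procdh sheaf $\bbZ$ such that $H^{2d}(S,F)\neq0$.

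(ii) The cohomological dimension and the homotopy dimension of the procdh topos of $S$ are equal to $2d$.
\end{theor}
\begin{proof}
Claim (ii) follows from (i) and Theorem~\ref{KSth}. To prove (i), choose a point $s$ with $\dim\calO_{S,s}=d$. It is closed, so Sections~\ref{classsec} and \ref{ressec} apply, and we will show that the class $\gamma=\delta(\theta_\emptyset)$ of \S\ref{classdefsec} is non-zero.

Assume that $\gamma=0$. The completion $\wh S$ is a union of Artin schemes and $2d-1>1$, hence $H^{2d-1}(\wh S,F)=0$ by the Milnor sequence. So, the Mayer--Vietoris sequence shows that $\theta_\emptyset$ is the restriction of a class $\beta\in H^{2d-1}(Y,F)$.

By Lemma~\ref{pointlem}(ii), $\beta$ vanishes on a neighborhood $U$ of the henselization $O_\emptyset^h$ over $B$. Let $u\in U$ be the image of the closed point. The field $k_\emptyset$ is finitely generated over $k$, so refining $U$ we can achieve that $k(u)=k_\emptyset$. Since $t_0=y$ is not nilpotent in $O_\emptyset^h$, the pair $(U,u)$ is an $\emptyset$-germ. We have $\theta_\emptyset|_{\wh U}=\beta|_{\wh U}=0$, whereas $\rho_\emptyset(\theta_\emptyset|_{\wh U})=\one_d\neq0$ by Proposition~\ref{resprop}(iii). This contradiction completes the proof.
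\end{proof}

\begin{rem}
(i) The proof applies without changes when $\bbZ$ is replaced by any non-zero ring of coefficients. For example, the bound $2d$ is also attained by sheaves of $\mathbb Q$-vector spaces and by sheaves of $\mathbb F_p$-vector spaces.

(ii) Only the dimension of $\calO_{S,s}$ was used in the proof of (i). Consequently, $\cd(S)=\infty$ for any noetherian scheme of infinite dimension.
\end{rem}

\subsection{Dimension one}
For curves the group $H^{2d-1}(\wh S,F)$ does not vanish automatically, and the answer depends on the singularities. The first half of the following proof is a variant of \cite[Example~7.25]{KS}.

\begin{theor}\label{curveth}
Let $S$ be a noetherian scheme of dimension one. Then $\cd(S)=2$ if and only if some one-dimensional local ring of $S$ is not a discrete valuation ring.
\end{theor}
\begin{proof}
Assume that $\dim\calO_{S,s}=1$ and the maximal ideal $\gtm$ of $\calO_{S,s}$ is not principal. Let $Y\to S$ be the blow up of the reduced point $s$, set $E_n=V(\gtm^n\calO_Y)$, and let $F_n\subseteq\bbZ$ be the image of $\bbZ(E_n)$. Set $F=\bigoplus_nF_n$ and $\theta=\lambda((\gamma_n)_n)\in H^1(\wh Y,F)$, where $\gamma_n\in F_n(E_n)$ is the section $1$.

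For $m\ge2$ the maximal ideal of $\calO_{S,s}/\gtm^m$ is not principal. So, the spectrum of this ring does not lift to $Y$, and $F$ has no non-zero sections on it. Thus, $H^1(\wh S,F)=0$. If $\delta(\theta)\in H^2(S,F)$ were zero, $\theta$ would extend to a class $\beta\in H^1(Y,F)$.

As in \S\ref{valsec}, the Krull--Akizuki theorem provides a local homomorphism from $\calO_{S,s}$ to a discrete valuation ring $O$, such that $\gtm O\neq0$ and the schemes $W_m=\Spec(O/\gtm^mO)$ are finite over $S$. The spectrum of $O$ lifts to $Y$, and $\beta$ vanishes on a neighborhood of $O^h$. Hence $\theta$ vanishes on $\bigcup_mW_m$. However, $W_m$ admits an $S$-morphism to $E_n$ if and only if $n\ge m$, so $F(W_m)=\bigoplus_{n\ge m}\bbZ$. By \eqref{towereq}, the restriction of $\theta$ to $\bigcup_mW_m$ corresponds to $\one_1\neq0$. This shows that $\delta(\theta)\neq0$, and so $\cd(S)=2$ by Theorem~\ref{KSth}.

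Conversely, assume that all one-dimensional local rings of $S$ are discrete valuation rings. Then Lemma~\ref{pointlem} applies to all henselian local rings of \'etale $S$-schemes. It follows that the restriction of procdh sheaves to the small Nisnevich site of $S$ is exact. This functor is the direct image for a morphism of topoi, so $H^i(S,F)$ coincides with the Nisnevich cohomology of the restriction of $F$. The latter vanishes for $i>\dim S=1$.
\end{proof}

\section{Non-noetherian schemes}\label{nonnoethsec}
In a noetherian scheme, infinitely many strata can accumulate only at a point of larger dimension. Once this restriction is removed, the $\lim^1$ construction can be iterated without increasing the dimension.

\subsection{Trees of lines}

\subsubsection{The rings}\label{ringsec}
Fix a field $k$ and set $P=k[t,\veps]/(t\veps,\veps^2)$ and $P_l=P/(t^l)$. Note that $\veps\neq0$ in $P_l$ for any $l\ge1$. For a $k$-algebra $R$ let
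$$
R^\sharp\subseteq P\times\prod_{n\ge1}(R\otimes_kP_{n+1})
$$
be the $P$-subalgebra formed by the elements $(f,(g_n)_n)$ such that $g_n$ is the image of $f$ for almost all $n$. Each $R\otimes_kP_{n+1}$ is a direct factor of $R^\sharp$, and the quotient of $R^\sharp$ by the corresponding idempotents is $P$. Hence any integral quotient of $R^\sharp$ is a quotient of either $R$ or $k[t]$.

Set $R_0=k$ and $R_{e+1}=R_e^\sharp$. By induction, all integral quotients of $R_e$ are quotients of $k[t]$.

\subsubsection{The sheaf}
Fix $d\ge1$ and set $S=\Spec(R_d)$. A word $\nu=(n_1,\dots,n_j)$ with $j\le d$ defines an open and closed subscheme
$$
S^\nu=\Spec(R_{d-j}\otimes P_{n_1+1}\otimes\dots\otimes P_{n_j+1})
$$
of $S$. Let $t_i,\veps_i$ be the coordinates of the factor $P_{n_i+1}$. If $j<d$, then the $P$-algebra structure of $R_{d-j}$ provides two more functions $t_{j+1},\veps_{j+1}$ on $S^\nu$, whose restrictions to $S^{\nu n}$ are the functions with the same names.

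For a leaf $\mu=(n_1,\dots,n_d)$ let $V_\mu\subseteq S^\mu$ be the closed subscheme given by $t_1^{n_1}=\dots=t_d^{n_d}=0$, and let $V'_\mu\subseteq V_\mu$ be the union of the $d$ subsheaves $V_\mu\cap V(\veps_i)$. Set
$$
G=\bigoplus_\mu\bbZ(V_\mu)/\bbZ(V'_\mu).
$$

For a sequence $m=(m_1,\dots,m_j)$ with $1\le m_i\le n_i+1$, let $S^\nu_m\subseteq S^\nu$ be the closed subscheme given by $t_1^{m_1}=\dots=t_j^{m_j}=0$. We say that $m$ is {\em thin} if $m_i\le n_i$ for all $i$.

\begin{lem}\label{treelem}
Set $e=d-|\nu|$. Then,

(i) If $m$ is not thin, then $H^i(S^\nu_m,G)=0$ for all $i$.

(ii) If $m$ is thin, then $H^i(S^\nu_m,G)=0$ for $i\neq e$ and $H^e(S^\nu_m,G)=\Gamma_e$. These identifications are compatible with the restrictions that decrease $m$.
\end{lem}
\begin{proof}
We use induction on $e$. If $e=0$, then $S^\nu_m$ is an Artin local scheme on which all $\veps_i$ are non-zero. So, it admits no map to $V'_\nu$, and it is contained in $V_\nu$ if and only if $m$ is thin. The claim follows from Lemma~\ref{pointlem}.

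Let $e>0$, and write $X=S^\nu_m$, $t=t_{j+1}$ and $\veps=\veps_{j+1}$. Since $t\veps=0$, the closed immersion $V(\veps)\to X$ and the ideal $(t)$ form an abstract blow up. The restriction of $G$ to $V(\veps)$ is zero, because $V_\mu\cap V(\veps)\subseteq V'_\mu$ for any leaf $\mu$. Therefore, Lemma~\ref{blowuplem} gives $H^i(X,G)=H^i(\wh X,G)$, where $\wh X$ is the union of the subschemes $Z_l=V(t^l)$ of $X$.

The scheme $Z_l$ contains the disjoint open and closed subschemes
$$
Z_{l,n}=S^{\nu n}_{(m,\min(l,n+1))},\qquad n\ge1.
$$
Let $C_N$ be the complement of the first $N$ of them. The limit of the schemes $C_N$ is the spectrum of the Artin local ring $P_l\otimes P_{m_1}\otimes\dots\otimes P_{m_j}$. It is disjoint from all $V_\mu$, so the stalk of $G$ at this ring is zero. By Lemma~\ref{pointlem}, $\colim_NH^i(C_N,G)=0$ for all $i\ge0$. Passing to the colimit in the decomposition $H^i(Z_l,G)=\bigoplus_{n\le N}H^i(Z_{l,n},G)\oplus H^i(C_N,G)$, we obtain that
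$$
H^i(Z_l,G)=\bigoplus_{n\ge1}H^i(Z_{l,n},G).
$$

The sequence $(m,\min(l,n+1))$ is thin for $\nu n$ if and only if $m$ is thin and $n\ge l$. So, by the induction assumption, $H^i(Z_l,G)=0$ unless $m$ is thin and $i=e-1$. In the remaining case we get the tower $\bigoplus_{n\ge l}\Gamma_{e-1}$, with inclusions as transition maps, compatibly with the restrictions in $m$. Both claims now follow from the Milnor sequence and \eqref{towereq}.
\end{proof}

\subsection{Infinite dimension}

\begin{theor}\label{infth}
Over any field there exists an affine scheme of valuative dimension one whose procdh topos has infinite cohomological dimension, and hence infinite homotopy dimension.
\end{theor}
\begin{proof}
Let $R\subseteq\prod_{d\ge1}R_d$ be the ring of sequences that are eventually equal to a constant from $k$. An integral quotient of $R$ is either $k$ or a quotient of some $R_d$. So, by \S\ref{ringsec}, all integral quotients of $R$ are quotients of $k[t]$, and $k[t]$ itself occurs. The valuative dimension of a ring is the supremum of those of its integral quotients, hence it equals one for $R$.

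Lemma~\ref{treelem} for the empty word provides a sheaf on $\Spec(R_d)$ whose $d$-th cohomology group is $\Gamma_d\neq0$. Since $\Spec(R_d)$ is open and closed in $\Spec(R)$, it follows that $\cd(\Spec(R))\ge d$ for every $d$.
\end{proof}

Kelly and Saito deduce hypercompleteness of the procdh topos from their bound. Theorem~\ref{infth} shows that this argument does not extend to general bases, but it does not decide whether the conclusion does.

\begin{question}
Is the procdh $\infty$-topos of every quasi-compact and quasi-separated scheme of finite valuative dimension hypercomplete?
\end{question}

\end{document}
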